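\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hsum}{\widehat{\bigoplus}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\theoremstyle{definition}
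\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Fargues' theorem for relative Breuil--Kisin--Fargues modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the coefficients of $\Ainf$-cohomology on a smooth $p$-adic formal scheme over $\cO_C$ in terms of the generic fiber. Analytic relative Breuil--Kisin--Fargues modules are equivalent to $\Z_p$-local systems with a $\mathbb B_\dR^+$-lattice whose reduction is a vector bundle with convergent connection. This extends Fargues' theorem to bases of any dimension, with no Galois action and no crystallinity hypothesis. The proof includes a purity theorem over $\cO_C$. As an application, a de Rham local system on a space with good reduction becomes semistable over a finite extension of the ground field if and only if its connection is convergent.
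\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Relative Breuil--Kisin--Fargues (BKF) modules, introduced by Morrow and Tsuji \cite{MT}, are the coefficients of the $\Ainf$-cohomology of \cite{BMS}. Diao, Duan and Yao \cite{DDY} extended them to the logarithmic setting and used them to reprove the $C_{\mathrm{st}}$ conjecture with coefficients. There the modules are produced from local systems that are already known to be semistable over a discretely valued field. Over a point much more is true. By a theorem of Fargues, a finite free BKF module is the same thing as a finite free $\Z_p$-module $\Lambda$ with an arbitrary $B_\dR^+$-lattice in $\Lambda\otimes B_\dR$. This article has two aims.
\begin{enumerate}
\item[(a)] We prove the corresponding classification over a smooth base of any dimension.
\item[(b)] We deduce a criterion for semistability in terms of $p$-adic differential equations.
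\end{enumerate}

Let $C$ be a complete algebraically closed extension of $\Q_p$, with ring of integers $\cO$, and let $\xi$ generate the kernel of $\Ainf\to\cO$. The terms in the following statement are defined in \S\ref{ss:defs}.

\begin{theorem}[Relative Fargues theorem]\label{main}
Let $\fX$ be a smooth $p$-adic formal scheme over $\cO$ with generic fiber $X$. Let $\LL$ be a $\Z_p$-local system on $X$ and let $\Xi\subset\LL\otimes\mathbb B_\dR$ be a $\mathbb B_\dR^+$-lattice. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Xi/\xi$ comes from a vector bundle on $X$, and the induced connection is convergent.
\item[(ii)] On every small affine open of $\fX$, the pair $(\LL,\Xi)$ comes from an analytic relative BKF module.
\item[(iii)] On some dense open of $\fX$, the pair $(\LL,\Xi)$ comes from a relative BKF module.
\end{enumerate}
On each small affine open, the functor from analytic relative BKF modules to pairs satisfying (i) is an equivalence of categories.
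\end{theorem}

The implication (iii)$\Rightarrow$(ii) is a purity theorem over $\cO$. For (b), let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field.

\begin{theorem}\label{arith}
Let $\fY$ be a smooth, quasi-compact, geometrically connected formal scheme over $\cO_K$, and let $\LL$ be a de Rham $\Z_p$-local system on its generic fiber. Then $\LL$ becomes semistable over a finite extension of $K$ if and only if the connection $D_\dR(\LL)$ is convergent. In that case, if $\LL$ is semistable (resp.\ crystalline) at one $K$-rational point, then $\LL$ is semistable (resp.\ crystalline).
\end{theorem}

We first compare these results with earlier work.
\begin{enumerate}
\item When $\fX$ is a point, condition (i) is empty and Theorem \ref{main} is Fargues' theorem \cite[Theorem 4.28]{BMS}, \cite[Theorem 14.1.1]{SW}, which we use. In positive dimension the functor to pairs is constructed in \cite{MT}; see also \cite[\S3]{DDY}. We know of no earlier description of its essential image.
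\item Over $\cO_K$, analytic prismatic $F$-crystals classify crystalline and semistable local systems \cite{BS,DLMS1,GR,DLMS2,Guo}. Purity in that setting goes back to Tsuji and Moon; see \cite{Abh,DLMS2} and \cite[\S1.3]{Guo}. These theorems start from a local system that is crystalline or semistable at least generically. Their proofs use the action of $\mathrm{Gal}(\overline K/K)$ and noetherian base rings, neither of which is available over $\cO$.
\item Other versions of Fargues' theorem in families are due to Gleason--Ivanov \cite{GI} and G\"uthge \cite{Gut}. They compare $v$-stacks, or shtukas already defined over the formal scheme. Our problem is to extend an object given only on $X$.
\item By \cite{DMY1} for curves and \cite{Du} in general, a de Rham local system becomes semistable on a cover. Enlarging $K$ does not suffice in general, by an example of Lawrence and Li (see \cite[\S1.1]{DMY1}). Theorem \ref{arith} says exactly when it suffices, for good reduction. The closest earlier result is Shimizu's \cite{Shi}, which concerns trivial connections.
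\end{enumerate}

\subsection{Convergent pairs and analytic relative BKF modules}\label{ss:defs}

Fix compatible roots of unity and put $q=[(1,\zeta_p,\dots)]$, $\mu=q-1$, $\xi=\mu/\vp^{-1}(\mu)$ and $t=\log q$. A \emph{small affine} is a connected formal scheme $\Spf R$ together with a $p$-completely \'etale map $\cO\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle\to R$.

\begin{definition}
A \emph{pair} on $X$ is a $\Z_p$-local system $\LL$ with a locally finite free $\mathbb B_\dR^+$-module $\Xi\subset\LL\otimes\mathbb B_\dR$ on $X_{\text{pro\'et}}$ such that $\Xi[1/\xi]=\LL\otimes\mathbb B_\dR$. Suppose that $\Xi/\xi=E\otimes\widehat\cO_X$ for a vector bundle $E$ on $X$. Let $\nu\colon X_{\text{pro\'et}}\to X_{\text{\'et}}$ be the projection. The Bockstein map of $\Xi/\xi^2$ is a connection
\[
\nabla\colon E\to E\otimes R^1\nu_*\widehat\cO_X(1)=E\otimes\Omega^1_X .
\]
We call the pair \emph{convergent} if $\nabla$ is convergent in Berthelot's sense. That is, on each small affine, the norms of $\nabla(\partial/\partial T_i)^n(e)/n!$ grow subexponentially in $n$ for all sections $e$ and all $i$.
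\end{definition}

For $R$ small, let $A$ be its $(p,\mu)$-completely \'etale lift over $\Ainf\langle U_1^{\pm1},\dots,U_d^{\pm1}\rangle$. It has a Frobenius with $\vp(U_i)=U_i^p$. The group $\Gamma=\Z_p^d$ acts $\Ainf$-linearly on $A$, with generators satisfying $\gamma_i(U_j)=q^{\delta_{ij}}U_j$.

\begin{definition}
An \emph{analytic relative BKF module} on $\Spf R$ is a vector bundle $\cM$ on $\Spec A\setminus V(p,\xi)$ with
\begin{itemize}
\item a semilinear action of $\Gamma$ that is trivial on $H^0(\cM)/\mu$, and
\item a $\Gamma$-equivariant isomorphism $\vp^*\cM[1/\vp(\xi)]\cong\cM[1/\vp(\xi)]$.
\end{itemize}
\end{definition}

The action is automatically continuous, since $\gamma^{p^n}\equiv1$ modulo $(p,\mu)^n$. By \cite[Theorems 1.13, 1.14, 5.14]{MT}, the relative BKF modules on $\Spf R$ are the objects for which $H^0(\cM)$ is finite projective over $A$. One has to remove $V(p,\xi)$ for the same reason as in \cite{DLMS1,GR}. This is also why derived modules appear in \cite{DDY}.

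\subsection{Proof of the classification}

Let $D$ be the \'etale $(\vp,\Gamma)$-module of $\LL$, and let $M$ be the BKF module that Fargues' theorem provides at a geometric point over the Gauss point $\eta$. As in the arithmetic purity theorems, the candidate is $\fM=D\cap M$. A priori it could be zero.

The first step takes place at $\eta$. The pair defines a family of differential modules parametrized by the Fargues--Fontaine curve, and we know convergence at one point of the curve. Frobenius forces the logarithm of the radius of convergence to be linear along the skeleton. A maximum principle then gives convergence everywhere, and this allows us to descend $M$.

The second step is purity. We show that a power of $p$ times the identity lies in the image of $\fM\otimes\fM^\vee$. Near $\eta$ we present the same vector bundle on the curve as a different modification of a trivial bundle, one that is ordinary at $\eta$. For this modification the required sections solve a triangular system of congruences. This bounds their poles along the special fiber, and Frobenius then removes the poles.

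\begin{remark}
We treat smooth formal schemes only. For semistable $\fX$, the theorem describes the log BKF modules of \cite{DDY} over the smooth locus. We prove nothing at the singular points.
\end{remark}

\subsection*{Outline of the article}
\begin{itemize}
\item In \S\ref{s:modules} we attach a convergent pair to an analytic relative BKF module.
\item In \S\ref{s:generic} we prove the descent theorem at the generic point.
\item In \S\ref{s:purity} we prove purity.
\item In \S\ref{s:proofs} we deduce Theorems \ref{main} and \ref{arith}.
\end{itemize}

\subsection*{Notation and convention}
\begin{itemize}
\item $\fm$ is the maximal ideal of $\cO^\flat$, $k$ is its residue field, and we fix a section $k\to\cO^\flat$. We put $\varpi=p^\flat$ and $|p|=|\varpi|=1/p$. Exponents of elements of perfect rings lie in $\Z[1/p]$, and $\eps$ is positive. Real logarithms are to base $p$.
\item For a perfectoid $C^\flat$-algebra $S$ we put $\bA(S)=W(S^\circ)$. A \emph{point} of $S$ is a continuous map $z\colon S\to C_z$ to a complete algebraically closed extension of $C^\flat$.
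\item For $j\in\Z$ we put $\xi^{(j)}=\vp^j(\xi)$. Let $B_j(S)$ be the $\xi^{(j)}$-adic completion of $\bA(S)[1/p]$, so that $B_0=\mathbb B_\dR^+$. Let $\Xi^{(j)}$ be the $B_j$-lattice $\vp^j(\Xi)$.
\item $Y_S$ is the usual cover of the Fargues--Fontaine curve of $S$, and $y_j$ is the zero of $\xi^{(j)}$ on it. Thus $t$ has a simple zero at every $y_j$, and $\mu$ has a simple zero at every $y_j$ with $j\le0$.
\end{itemize}

\section{Analytic relative Breuil--Kisin--Fargues modules}\label{s:modules}

\noindent In this section we fix the local setup and prove the easy half of Theorem \ref{main}. Until \S\ref{s:proofs}, $\fX=\Spf R$ is small.

\subsection{The local setup}

Let $X_\infty\to X$ be the $\Gamma$-torsor obtained by adjoining the $p$-power roots of the $T_i$, and let $S_\infty$ be the tilt of its ring of functions. We have $A/p=R_k\widehat\otimes_k\cO^\flat$ and
\[
\bA(S_\infty)=\hsum_\alpha AU^\alpha,\qquad \alpha\in(\Z[1/p]\cap[0,1))^d .
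\]
The word \emph{component} always refers to this decomposition or one induced by it.

Let $A_\eta$ be the $(p,\varpi)$-adic completion of the localization of $A$ at the generic point of $\Spec R_k$. Let $\cA$ and $\cA_\eta$ be the $p$-adic completions of $A[1/[\varpi]]$ and $A_\eta[1/[\varpi]]$. Then $F=(A_\eta/\xi)[1/p]$ is the completed residue field of $X$ at the Gauss point $\eta$. Put $F_0=\cA_\eta/p$. Let $F_\infty$ be its completed perfection and $\Omega$ its completed algebraic closure. By induction on $n$,
\begin{equation}\label{inter}
A/p^n=\cA/p^n\cap W_n(\Omega^\circ),\qquad A_\eta/p^n=\cA_\eta/p^n\cap W_n(\Omega^\circ).
\end{equation}

Local systems $\LL$ on $X$ are equivalent to finite projective \'etale $(\vp,\Gamma)$-modules $D$ over $\cA$. Put $D_\eta=D\otimes\cA_\eta$. Let $r$ be the rank of $\LL$, let $\Lambda=\Z_p^r$, and let $\widetilde S/S_\infty$ be the torsor of isomorphisms $\Lambda\cong\LL$. Then $D\subset\Lambda\otimes W(\widetilde S)$. Since $\eta$ is the Shilov boundary of $X$, we have:
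\begin{equation}\label{shilov}
\text{the spectral norm of $\widetilde S$, and of its untilts, is the supremum over the points above $\eta$.}
\end{equation}

Let $(\LL,\Xi)$ be a pair. The module $\Xi(S)$ is finite projective over $B_0(S)$ for every perfectoid $S$ over $S_\infty$ \cite[\S17.1]{SW}. For a point $z$ of $\widetilde S$, Fargues' theorem says that
\begin{equation}\label{fargues}
M_z=\{x\in\Lambda\otimes\bA(C_z)[1/\mu] : \vp^j(x)\in\Xi(C_z)\text{ for all }j\ge0\}
\end{equation}
is a finite free BKF module with pair $(\Lambda,\Xi(C_z))$. Every finite free BKF module arises in this way, and the construction commutes with duals \cite[Theorem 4.28, Remark 4.29]{BMS}. We fix a point $\widetilde S\to\Omega$ above $\eta$ and write $M$ for the module there.

Consider a differential module over a complete valued field with a derivation $\partial$ such that $|\partial^n/n!|\le1$. If $G_n$ is the matrix of $\partial^n/n!$ in some basis, put
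\[
\lambda=\max\bigl(0,\ \limsup_n\tfrac1n\log|G_n|\bigr).
\]
This does not depend on the basis, and $p^{-\lambda}$ is the radius of convergence of the solutions on the generic unit disc. The connection on $E$ is convergent if and only if $E_F=E\otimes F$ has $\lambda=0$ for each $\partial=\partial/\partial T_i$.

Write $\nabla_i=\nabla(T_i\partial/\partial T_i)$. If $\tilde e\in\Xi(S_\infty)$ lifts $e\in E$, then $\nabla_i(e)$ is the component $\alpha=0$ of $t^{-1}(\gamma_i-1)\tilde e$ modulo $\xi$.

\subsection{The pair attached to a module}

\begin{proposition}\label{functor}
There is a fully faithful functor from analytic relative BKF modules on $\Spf R$ to convergent pairs on $X$. It is characterized by $D=\cM\otimes\cA$ and $\Xi(S_\infty)=\cM\otimes B_0(S_\infty)$.
\end{proposition}

\begin{proof}
Put $\fM=H^0(\cM)$ and $\fM^\vee=H^0(\cM^\vee)$. The modules $\fM[1/p]$ and $\fM[1/[\varpi]]$ are finite projective. So for some $c$, each of $\theta=p^c$ and $\theta=[\varpi]^c$ satisfies an identity
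\begin{equation}\label{trace}
\theta\cdot\id=\sum x_i\otimes x_i^\vee,\qquad x_i\in\fM,\quad x_i^\vee\in\fM^\vee .
\end{equation}
The \'etale $(\vp,\Gamma)$-module $D$ defines $\LL$. The pullback of $\cM$ to $\bA(\Omega)$ extends to a free BKF module $M$, and $M[1/\mu]=\Lambda\otimes\bA(\Omega)[1/\mu]$ \cite[Lemmas 4.6, 4.26]{BMS}. The points above $\eta$ are conjugate. So by \eqref{shilov} there is $h$ with $\fM\subset\mu^{-h}\Lambda\otimes\bA(\widetilde S)$, and similarly for $\fM^\vee$. Hence $\cM\otimes B_0(\widetilde S)$ is a Galois stable lattice in $\Lambda\otimes B_0(\widetilde S)[1/\xi]$. This defines $\Xi$.

An element $x\in D\cap M$ pairs with $\fM^\vee$ into $A$, by \eqref{inter}. By \eqref{trace} it lies in $\fM[1/p]\cap\fM[1/[\varpi]]=\fM$. Thus $\fM=D\cap M$, and the functor is fully faithful.

The group $\Gamma$ acts trivially on $E=\fM[1/p]/\xi$, so $\Xi/\xi$ comes from $E$. The operator $\nabla_i$ is induced by $\delta_i=(\gamma_i-1)/\mu$, which preserves $\fM$. For $j\ge1$ and $x\in\fM$ we have $\nabla_i\vp^j(x)=p^j\vp^j(\delta_ix)$ in $E$. The image of $\vp^j(\fM)$ in $E_F$ spans, and it is bounded by \eqref{trace}. Choose from it a basis whose determinant is within a factor $p$ of the supremum. By Cramer's rule, $\nabla_i$ has a matrix of norm at most $p^{1-j}$ in this basis. The recursion for the fundamental solution $\sum Y_nZ^n$ on the generic disc gives
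\[
|Y_n|\le\prod_{l\le n}\max\bigl(1,p^{1-j}/|l|\bigr)\le p^{\,np^{1-j}/(p-1)} .
\]
Letting $j\to\infty$ gives $\lambda=0$.
\end{proof}

Multiplying $\Xi$ by a power of $\xi$ multiplies $M$ by the same power of $\mu$ and does not change the connection. In \S\ref{s:generic} and \S\ref{s:purity} we therefore assume that
\[
\xi^h\LL\otimes\mathbb B_\dR^+\subset\Xi\subset\LL\otimes\mathbb B_\dR^+ .
\]
By \eqref{fargues} we then have
\begin{equation}\label{eff}
\begin{gathered}
\mu^h\Lambda\otimes\bA(C_z)\subset M_z\subset\Lambda\otimes\bA(C_z),\\
\vp(M_z)\subset M_z,\qquad \xi^h\vp^{-1}(M_z)\subset M_z,\qquad \vp^{-1}(M_z^\vee)\subset M_z^\vee .
\end{gathered}
\end{equation}

\section{Descent at the generic point}\label{s:generic}

\noindent The goal of this section is the following theorem.

\begin{theorem}\label{generic}
Let $(\LL,\Xi)$ be a convergent pair. Then $\fM_\eta=D_\eta\cap M$ is a free $A_\eta$-module, $\fM_\eta\otimes\bA(\Omega)=M$, and $\Gamma$ acts trivially on $\fM_\eta/\mu$.
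\end{theorem}

Let $G_\infty$ be the absolute Galois group of $F_\infty$. By almost purity, $\fm$ kills $H^1(G_\infty,M/p)$, and the invariants of $M/p$ generate a submodule containing $\fm(M/p)$. Lifting invariants modulo successive powers of $p$, with summable losses, we obtain:
\begin{equation}\label{almost}
\text{the image of $M^{G_\infty}$ generates a submodule of $M/p$ containing $\fm(M/p)$.}
\end{equation}

\subsection{A family of differential modules}

For $\kappa>0$ put $|\sum p^i[x_i]|_\kappa=\sup p^{-i}|x_i|^\kappa$. These norms are multiplicative and logarithmically convex in $\kappa$, and $|\vp(x)|_\kappa=|x|_{p\kappa}$. Let $L$ be a perfectoid field over $C^\flat$.
\begin{itemize}
\item For $I=[0,\kappa]$, let $\bB_I(L)$ be the ring of $x\in W(L)$ with $p^{-i}|x_i|^\kappa\to0$.
\item For compact $I\subset(0,\infty)$, let $\bB_I(L)$ be the ring of functions on the annulus $\kappa\in I$ of $Y_L$. The point $y_j$ lies on the circle $\kappa=p^{-j}$.
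\item Let $\cA_I\subset\bB_I(F_\infty)$ be the closure of $A_\eta[1/[\varpi]]$, resp.\ of $A_\eta[1/p[\varpi]]$.
\item Let $\widehat A_j$ be the $\xi^{(j)}$-adic completion of $A_\eta[1/p]$.
\end{itemize}
We have an orthogonal decomposition $\bB_I(F_\infty)=\hsum\cA_IU^\alpha$. Likewise $B_j(F_\infty)=\hsum\widehat A_jU^\alpha$ modulo each power of $\xi^{(j)}$. Lifts of a $k$-basis of $\mathrm{Frac}(R_k)$ form an orthonormal basis of $\cA_I$ over $\bB_I(C^\flat)$ for all the norms at once.

\begin{lemma}\label{lattice}
The module $\Xi(F_\infty)$ descends to a free $\Gamma$-stable $\widehat A_0$-module $\cE_0$ with $\cE_0/\xi=E_F$.
\end{lemma}

\begin{proof}
Lift a basis of $E_F$. Suppose the matrices of $\Gamma$ have entries in $\widehat A_0$ modulo $\xi^n$, where $n\ge1$. Modulo $\xi^{n+1}$, their remaining components form an additive cocycle with entries in $\hsum_{\alpha\ne0}FU^\alpha$. This is a coboundary, since on each summand some $\gamma_i$ acts by a nontrivial $p$-power root of unity. Correct the basis and pass to the limit.
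\end{proof}

For $j\ge0$ put $\cE_j=\widehat A_j\vp^j(\cE_0)$, so that $\Xi^{(j)}(F_\infty)=\hsum\cE_jU^\alpha$. The group $p^j\Gamma$ acts trivially on $\cE_j/\xi^{(j)}$. Hence the operators $\nabla_i=t^{-1}\log\gamma_i$ preserve $\cE_j$. They lie over the derivations $U_i\partial/\partial U_i$ and satisfy $\nabla_i\vp=p\vp\nabla_i$. The connection on $\cE_j/\xi^{(j)}$ is a Frobenius pullback of $E_F$, so it is convergent.

The next lemma is a geometric form of the Tate--Sen method (cf.\ \cite{AB}).

\begin{lemma}\label{TS}
There are $m\ge0$ and a $G_\infty$-invariant basis $e$ of $\Lambda\otimes\bB_{[0,\kappa_0]}(\Omega)$, where $\kappa_0=p^{-m}/2$, with the following properties. For $I\subset[0,\kappa_0]$ let $N_I$ be the $\cA_I$-span of $e$.
\begin{enumerate}
\item $N_I$ is stable under $\gamma\in p^m\Gamma$, and $|\gamma-1|_\kappa\le|\vp^m\mu|_\kappa$ on it.
\item $\vp^*N_{pI}=N_I$, and $e$ is a basis of $D_\eta$.
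\item For $j>m$, the $\widehat A_j$-span $\widehat N_j$ of $e$ satisfies $t^h\widehat N_j\subset\cE_j\subset\widehat N_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{almost} there are $r$ invariant vectors in $\Lambda\otimes\bA(\Omega)$ whose determinant is nonzero modulo $p$. After applying a power of $\vp^{-1}$, they form a basis over $\bB_{[0,1/2]}(\Omega)$. Choose $m$ so that the matrices of $p^m\Gamma$ are within $\delta=|\mu|_{1/2}^3$ of the identity. Apply $\vp^m$ to the basis, and use the norm $|\cdot|_{\kappa_0}$.

Put $g_i=\gamma_i^{p^m}$. On $A_\eta$, the operator $g_i-1$ is divisible by $\vp^m\mu$. If $\alpha_i\ne0$, then $q^{p^m\alpha_i}-1$ is a unit on $[0,\kappa_0]$, and
\begin{equation}\label{gap}
|q^{p^m\alpha_i}-1|_\kappa\ge|\vp^{m-1}\mu|_\kappa>|\vp^m\mu|_\kappa\qquad(0<\kappa\le\kappa_0).
\end{equation}
So the Koszul complex of the $g_i-1$ on $\hsum_{\alpha\ne0}\cA_{[0,\kappa_0]}U^\alpha$ has a contracting homotopy of norm at most $1/b$, where $b=|\vp^{m-1}\mu|_{\kappa_0}$. Note that $\delta\le b^3$.

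Let $c_i$ be the matrix of $g_i$, and let $c_i'$ be the sum of its components with $\alpha\neq0$. Suppose $|c_i'|\le\delta'\le\delta$. Since the $g_i$ commute, $(c_i')$ is a Koszul cocycle up to an error $\delta\delta'$. So there is $Z$ with $|Z|\le\delta'/b$ and $|c_i'+(g_i-1)Z|\le\delta\delta'/b$. Changing the basis by $1+Z$ preserves $|c_i-1|\le\delta$ and replaces $\delta'$ by $b\delta'$. In the limit $c_i'=0$. This gives (1), because $|x|_\kappa\le|x|_{\kappa_0}^{\kappa/\kappa_0}$ on $\bB_{[0,\kappa_0]}$, with equality for $x=\vp^m\mu$.

The matrix $\Phi$ of $\vp$ satisfies $c_ig_i(\Phi)=\Phi\vp(c_i)$. Taking components and using \eqref{gap}, we get $\Phi_\alpha=0$ for $\alpha\ne0$. So $e$ spans an \'etale $\vp$-module over $\cA_\eta$, which must be $D_\eta$. This proves (2).

Let $j>m$. By (1), $g_i-1$ has norm at most $|\zeta_{p^{j-m}}-1|$ on $\widehat N_j/\xi^{(j)}$. Hence $\gamma_i^{p^j}-1$ has norm less than $|\zeta_p-1|$ there. If $\alpha_i\neq0$, then $\gamma_i^{p^j}$ multiplies $U^\alpha$ by a nontrivial root of unity modulo $\xi^{(j)}$. So $\gamma_i^{p^j}-1$ is injective on $\widehat N_jU^\alpha/t^n$, while it is nilpotent on $\cE_j/t^n$. Therefore $\cE_j\subset\hsum\widehat N_jU^\alpha$ has no component with $\alpha\ne0$. Both inclusions in (3) now follow from our normalization of $\Xi$.
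\end{proof}

For compact $I\subset(0,\kappa_0]$, let $N_I^\Xi$ be the module of $x\in N_I$ that lie in $\cE_j$ whenever $p^{-j}\in I$. It contains $t^hN_I$. The series $\log g_i$ converges on $N_I$ and maps $\cE_j$ into $t\cE_j$. So $N_I^\Xi$ is stable under the $\nabla_i$. This is the analogue of Berger's module $\mathbf N_\dR$ \cite{Ber,DMY2}.

\subsection{A maximum principle}

We use the following facts from \cite[\S\S2.3--2.5]{FF}. For compact $I\subset(0,\infty)$, a nonzero element of $\bB_I(C^\flat)$ is a unit times a finite product of primitive elements of degree one. Each such element $\xi_y$ defines a classical point $y$, and $|\xi_{y'}(y)|$ is an ultrametric distance on the classical points of each circle.

Fix $j$. Put $\kappa_1=p^{-j}$, $\kappa_\pm=p^{\pm1}\kappa_1$ and $I=[\kappa_-,\kappa_+]$. Write $\kappa_1=\beta\kappa_-+(1-\beta)\kappa_+$. For $n\ge2$ let $\Delta_n$ be the set of points defined by $\xi^{(j)}-[a]p^n$ with $a\in k^\times$. They are at distance $p^{-n}$ from $y_j$ and from each other.

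\begin{lemma}\label{twoconst}
For each $n$ there is $\vartheta\in(0,1)$ such that every nonzero $g\in\bB_I(C^\flat)$ satisfies
\[
\log|g|_{\kappa_1}\le\vartheta\sup_{y\in\Delta_n}\log|g(y)|+(1-\vartheta)\bigl(\beta\log|g|_{\kappa_-}+(1-\beta)\log|g|_{\kappa_+}\bigr).
\]
\end{lemma}

\begin{proof}
As $\Delta_n$ is infinite, some $y\in\Delta_n$ has distance at least $p^{-n}$ from all zeros of $g$ on the circle $\kappa_1$. We prove the inequality with this $y$, factor by factor. For a factor without zeros on that circle we have $|g(y)|=|g|_{\kappa_1}$, and convexity applies. For the other factors, the left side is $-1$ and $\log|g(y)|\ge-n$. The last bracket is $-1+c$ with $c=\beta(1-1/p)$. So $\vartheta=c/(c+n-1)$ works.
\end{proof}

\begin{proposition}\label{conv}
There is $\kappa_1>0$ such that, for each compact $J\subset(0,\kappa_1]$, the operators $\binom{\nabla_i}{l}$ on $N_J^\Xi$ have norm $O(l^{r-1})$.
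\end{proposition}

\begin{proof}
Put $\partial=U_i^{-1}\nabla_i$, so that $\binom{\nabla_i}{l}=U_i^l\partial^l/l!$. Let $G_l$ be the matrix of $\partial^l/l!$ in the basis $e$. Then $t^hG_l$ has no poles. Let $\lambda(\kappa)$ be the invariant $\lambda$ for the norm $|\cdot|_\kappa$.

By Lemma \ref{TS}(2), the module at $\kappa$ is the Frobenius pullback of the module at $p\kappa$. The theorem of Christol and Dwork \cite[Lemma 10.3.2, Theorem 10.4.2]{Ked} gives $\lambda(\kappa)\le\max(\lambda(p\kappa)/p,\lambda(p\kappa)-1)$. It also gives $\lambda(p\kappa)=p\lambda(\kappa)$ when $\lambda(p\kappa)<p/(p-1)$. So $p^j\lambda(p^{-j})$ is constant for large $j$. For such $j$, in the notation above,
\begin{equation}\label{linear}
\beta\lambda(\kappa_-)+(1-\beta)\lambda(\kappa_+)=\lambda(\kappa_1).
\end{equation}

A classical point $y$ defines a multiplicative seminorm $|\cdot|_y$ on $\cA_I$, namely the maximum of the values of the coefficients. Choose elements $e'$ of $N_I^\Xi$ that form a basis of $\cE_j$. The matrices $G_l'$ in the basis $e'$ have entries in the localization of $\cA_I$ at $(\xi^{(j)})$. For $g$ in this localization, $|g|_y$ tends to $|g|_{y_j}$ uniformly for $y\in\Delta_n$ as $n\to\infty$. This follows by factoring the coefficients.

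Fix $\eps$ and put $\omega=p^{-1/(p-1)}$. As $\cE_j/\xi^{(j)}$ is convergent, there is $l_0$ with
\[
\max_{l\le l_0}|G'_l|_{y_j}<p^{\eps l_0},\qquad |l_0!|\le(\omega p^{\eps})^{l_0}.
\]
The first bound also holds on $\Delta_n$ for some large $n$. There $\partial^{l_0}$ has operator norm at most $(\omega p^{2\eps})^{l_0}$. We have $|l!|\ge\omega^l$, and the change of basis between $e$ and $e'$ is bounded on $\Delta_n$ in both directions. Hence $\sup_{\Delta_n}|t^hG_l|_y=O(p^{2\eps l})$.

Apply Lemma \ref{twoconst} to the coefficients of $t^hG_l$, divide by $l$, and use \eqref{linear}. We get
\[
\lambda(\kappa_1)\le2\vartheta\eps+(1-\vartheta)\lambda(\kappa_1),
\]
so $\lambda(\kappa_1)\le2\eps$. Thus $\lambda(p^{-j})=0$ for all large $j$. By the theorem of Dwork and Robba \cite{DR}, a differential module of rank $r$ with $\lambda=0$ satisfies $|G_l|=O(l^{r-1})$. Convexity of $\log|t^hG_l|_\kappa$ extends this bound to $J$.
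\end{proof}

\subsection{Components of invariant vectors}

An element $x\in M^{G_\infty}$ has an expansion $x=\sum x_\alpha U^\alpha$ with $x_\alpha\in N_{[0,\kappa_0]}\subset D_\eta$.

\begin{proposition}\label{components}
Each $x_\alpha$ lies in $M$, and its image in $\Xi(F_\infty)$ lies in $\cE_0$.
\end{proposition}

\begin{proof}
For $\zeta\in\mu_{p^s}^d$ and an integer vector $n\in[0,p^s)^d$, put
\[
\sigma_\zeta=\prod_i\sum_l(\zeta_i-1)^l\binom{\nabla_i}{l},\qquad P_{s,n}=p^{-sd}\sum_\zeta\zeta^{-n}\sigma_\zeta .
\]
Here $\sigma_\zeta$ is defined after tensoring with $\Q_p(\zeta)$ over $\Q_p$. By Proposition \ref{conv}, $P_{s,n}$ is an operator on $t^{-h}N_J^\Xi$ of norm $O(p^{sdr})$. Since $\nabla_i\vp^s=p^s\vp^s\nabla_i$, we have
\begin{equation}\label{eigen}
\sigma_\zeta\bigl(\vp^s(w)U^{n}\bigr)=\zeta^{n}\vp^s(w)U^{n}
\end{equation}
whenever the series $(1+Z)^{\nabla_i}w$ converge for $|Z|<1$.

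\emph{Continuation.} Let $s$ be so large that $n=p^s\alpha$ is integral. Let $v$ be the component $\alpha=0$ of $\vp^s(x)\in M^{G_\infty}$. Its norm is bounded independently of $s$. On $(0,p^{-s}\kappa_1]$ we have $v=\sum_{n'}\vp^s(x_{n'/p^s})U^{n'}$. By \eqref{eigen}, the section
\[
\vp^{-s}\bigl(U^{-n}P_{s,n}v\bigr),
\]
which is meromorphic on $(0,p^s\kappa_1]$, agrees with $x_\alpha$ on $(0,\kappa_1]$. So $x_\alpha$ continues to all of $[0,\infty)$, with poles at most at the $y_j$, and
\begin{equation}\label{growth}
|x_\alpha|_{p^s\kappa_1}=O(p^{sdr}).
\end{equation}

\emph{The points $y_j$ with $j\le0$.} Here $x\in\Xi^{(j)}$, so $v\in\cE_{j+s}$ for large $s$. The operator $P_{s,n}$ preserves $\cE_{j+s}$. Hence $x_\alpha\in\Xi^{(j)}$.

\emph{The points $y_j$ with $j\ge0$.} Expand the germ of $x$ as $\sum x_{\alpha,j}U^\alpha$ with $x_{\alpha,j}\in t^{-h}\cE_j$. By Lemma \ref{TS}(3), the germ of $v$ at $y_{j+s}$ is $\sum_{n'}\vp^s(x_{n'/p^s,j})U^{n'}$. The operator $\sigma_\zeta$ preserves $\vp^s(\cE_j)\otimes\Q_p(\zeta)$ and has finite order. It is trivial there modulo $t$ by \eqref{eigen}, because $\cE_j/t$ is convergent. So it is trivial there. Therefore the germ of $x_\alpha$ at $y_j$ is $x_{\alpha,j}$. For $j=0$ this lies in $\cE_0$.

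For $j\ge1$ we must see that $x_{\alpha,j}$ has no pole. It suffices to show that the lattice $\mathcal L=(\Lambda\otimes B_j(\Omega))^{G_\infty}$ is stable under taking components. It has the basis $\vp^{-s}(e)$, which lies in the finite sum $\bigoplus_{n'}t^{-h}\cE_jU^{n'/p^s}$. Modulo $\bigoplus_{n'}\cE_jU^{n'/p^s}\subset\mathcal L$, the summands are generalized eigenspaces of $p^j\Gamma$ for distinct characters. As $\mathcal L$ is $\Gamma$-stable, it contains the components of this basis. So $\mathcal L$ is generated by homogeneous elements, as required.

\emph{Conclusion.} The section $x_\alpha$ is holomorphic on $[0,\infty)$. If $\sum p^i[a_i]$ is one of its coordinates, then $p^{-i}|a_i|^{p^s\kappa_1}=O(p^{sdr})$ by \eqref{growth}. Hence $|a_i|\le1$ for all $i$. Now \eqref{fargues} gives $x_\alpha\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Fix $n$. By \eqref{almost} and Proposition \ref{components}, for every $\eps$ there are $r$ elements of $\fM_\eta$ whose span contains $[\varpi^\eps]M/p^n$.

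By the Grauert--Remmert stability theorem \cite[\S3.6, \S5.3.2]{BGR}, every extension between finite extensions of $F_0$ has an orthonormal basis. So, by induction on $n$, any $x\in M/p^n$ is congruent modulo $[\varpi]M$ to a finite sum $\sum[b_i]w_i$. Here $w_i\in D_\eta/p^n$, and the $b_i\in\Omega^\circ$ are orthonormal over $F_0$. Orthonormality implies the following: if $a_i\in\cA_\eta/p^n$ and $\sum a_i[b_i]\in W_n(\Omega^\circ)$, then all $a_i\in A_\eta/p^n$. Apply this to the coordinates with respect to the $r$ elements above. We get $[\varpi^\eps]w_i\in M/p^n$ for all $\eps$, so $w_i\in M/p^n$.

Thus $D_\eta/p^n\cap M/p^n$ generates $M/p^n$ and contains a basis of it. By \eqref{inter} it is free over $A_\eta/p^n$ on any such basis. Passing to the limit over $n$ proves the first two claims.

Let $x\in\fM_\eta$ and $j\ge0$. Then $\vp^j(x)\in\fM_\eta$ maps to $\cE_0$ by Proposition \ref{components}. So $\vp^j((\gamma-1)x)\in\xi\Xi$ for $\gamma\in\Gamma$. By \eqref{fargues}, $(\gamma-1)x\in\mu M\cap D_\eta=\mu\fM_\eta$.
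\end{proof}

\section{Purity}\label{s:purity}

\noindent In this section $(\LL,\Xi)$ is any pair; no connection is used. Put $\fM=D\cap M$ and $\fM^\vee=D^\vee\cap M^\vee$.

\begin{theorem}\label{purity}
Suppose that $\fM_\eta=D_\eta\cap M$ is free and $\fM_\eta\otimes\bA(\Omega)=M$. Then there is $c$ such that $p^c\cdot\id$ and $[\varpi]^c\cdot\id$ lie in the image of $\fM\otimes\fM^\vee\to\End(D)$. Moreover $\fM$ contains a basis of $\fM_\eta$, and $\fM^\vee$ contains a basis of $\fM_\eta^\vee$.
\end{theorem}

For a perfectoid $\widetilde S$-algebra $S$, define
\begin{align*}
\MM(S)&=\{x\in\Lambda\otimes\bA(S):\vp^j(x)\in\Xi(S)\text{ for all }j\ge0\},\\
\MM^\vee(S)&=\{x\in\mu^{-h}\Lambda^\vee\otimes\bA(S):\vp^j(x)\in\Xi(S)^\vee\text{ for all }j\ge0\}.
\end{align*}
Let $\tau(S)$ be the ideal of all $\theta\in\bA(S)$ such that $\theta\cdot\id$ lies in the image of $\MM(S)\otimes\MM^\vee(S)$. This image contains $\mu^h\End(\Lambda)\otimes\bA(S)$, so errors divisible by $\mu^h$ can be ignored.

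\subsection{Interpolation}

\begin{lemma}\label{interp}
Let $H\ge1$, and write $\bA=\bA(S)$.
\begin{enumerate}
\item If $x\in\bA$ and $\vp^j(x)\in\xi^HB_0(S)$ for all $j\ge0$, then $x\in\mu^H\bA$.
\item There is $c$ such that for all $v_0,v_1,\ldots\in\bA$, some $x\in[\varpi]^{-c}\bA$ satisfies $\vp^j(x)\equiv v_j \bmod\xi^H$ for all $j\ge0$. If the $v_j\in B_0(S)/\xi^H$ only have bounded denominators, there is such an $x$ in $\bA[1/[\varpi]]$.
\item Let $g$ be a function on $Y_S$ with $\vp^a(g)=p^bg$, where $a,b\ge1$. Then some $\tilde g\in\bA[1/p]$ agrees with $g$ to order $H$ at all $y_j$ with $j\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction we may take $H=1$. Integrality of $x/\mu\in W(S)$ can be tested at points, where it is \cite[Lemma 3.23]{BMS}.

(2) Let $g_j=\mu/\xi^{(-j)}$. Modulo $\xi$ we have $\vp^j(g_j)=p^j(\zeta_p-1)$. Also $[\varpi]\in(p,\xi)$. So the ideal $(p^j\vp^j(g_j)^H,\xi^H)$ contains $[\varpi]^{cp^j}$, for some $c$ independent of $j$. Hence there is $e_j\in p^jg_j^H\Ainf$ with $\vp^j(e_j)\equiv[\varpi]^{cp^j}\bmod\xi^H$. Take $x=[\varpi]^{-c}\sum e_j\vp^{-j}(v_j)$. For the second claim, apply this to the $[\varpi]^{c'p^j}v_j$ with $c'$ large.

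(3) Such an eigenvector lies in the Fr\'echet completion of $\bA[1/p]$ \cite[Corollary 5.2.12]{KL}, hence in $\bA\langle[\varpi]/p\rangle[1/p]$. So a $p$-power multiple of $g$ has the form $g'+[\varpi]^cg''$, with $g'\in\bA$ and $g''\in p^H\bA\langle[\varpi]/p\rangle$. As $[\varpi]/p\in1+(\xi/p)\bA$, the image of each $\vp^j(g'')$ in $B_0(S)/\xi^H$ lies in $\bA/\xi^H$. Now replace $g''$ by the element given by (2).
\end{proof}

\begin{lemma}\label{varpi}
The ideal $\tau(\widetilde S)$ contains a power of $[\varpi]$.
\end{lemma}

\begin{proof}
Write $\id=\sum v_i\otimes v_i^\vee$ with $v_i\in\Xi(\widetilde S)$ and $v_i^\vee\in\Xi(\widetilde S)^\vee$. By Lemma \ref{interp}(2) there are vectors $x_i,x_i'$ over $\bA[1/[\varpi]]$ with $\vp^j(x_i)\equiv v_i$ and $\vp^j(x_i')\equiv\vp^j(\mu)^hv_i^\vee$ modulo $\xi^{2h}$, for all $j\geq 0$. Then $x_i\in\MM[1/[\varpi]]$ and $\mu^{-h}x_i'\in\MM^\vee[1/[\varpi]]$. By Lemma \ref{interp}(1), $\sum x_i\otimes\mu^{-h}x_i'-\id$ is divisible by $\mu^h$ over $\bA[1/[\varpi]]$.
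\end{proof}

\subsection{Sections near the generic point}

The following proposition is the main step. The important feature is that $f$ and $c$ do not depend on $n$.

\begin{proposition}\label{key}
There are nonzero $f\in R_k$ and $\pi\in\fm$, a profinite \'etale Galois cover $S''$ of $S'=\widetilde S\langle\pi/f\rangle$, and an integer $c$, such that
\[
p^c[f]^c\vp^{-n}(\mu)^c\in\tau(S'')\qquad\text{for all }n\ge0 .
\]
\end{proposition}

\begin{proof}
The sets $\{|f|\ge|\pi|\}$ form a directed family of compact neighborhoods of $\eta$ in the Berkovich spectrum of $S_\infty$. Their intersection is $\{\eta\}$, so they are a neighborhood basis. We shrink within this basis without further comment.

\emph{Step 1: an ordinary modification.} Let $\cV\subset\LL\otimes\cO$ be the $\vp$-equivariant vector bundle on $Y_{S_\infty}$ with lattice $\Xi^{(j)}$ at $y_j$ for every $j\in\Z$. By the classification of vector bundles \cite[\S8.2]{FF}, there is $a\geq 1$ such that on $Y_\Omega/\vp^a$ we have
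\[
\cV=\cO(-w_1)\oplus\dots\oplus\cO(-w_r),\qquad 0\le w_1\le\dots\le w_r\text{ integers}.
\]
Choose $v_1,\dots,v_r\in\Xi(S_\infty)$ that form a basis at $\eta$ and lie, modulo $\xi$, in the big cell for this splitting. So over $\Omega$ there is a basis $(v_i')$ of $\Xi$, adapted to the flag of partial sums, with $v_l\in v_l'+\sum_{i>l}B_0v_i'$.

Near $\eta$, define a $\vp^a$-equivariant bundle $\cV'\supset\cV$ by enlarging the lattice at $y_0$ to $\bigoplus\xi^{-w_i}B_0v_i$. Over $\Omega$ this lattice equals $\bigoplus\xi^{-w_i}B_0v_i'$. So there $\cV'$ is a successive extension of copies of $\cO$, and hence trivial. Let $(\ell_i)$ be a $\Q_{p^a}$-basis of its sections adapted to the flag. It differs from $(\xi^{-w_i}v_i')$ by an upper triangular matrix, so
\begin{equation}\label{ordinary}
\Xi(\Omega)=\bigoplus\xi^{w_i}B_0(\Omega)\,\ell_i .
\end{equation}

A $\vp^a$-module that is \'etale at a point comes from a $\Z_{p^a}$-local system on a neighborhood of that point \cite[Theorems 7.3.7, 8.5.3]{KL}. Let $S''/S'$ be the torsor that trivializes this local system, so that $\cV'=\cO^r$ over $S''$. Let $\Sigma$ be the set of points of $S''$ above $\eta$, and write $\bA=\bA(S'')$.

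The vectors $\xi^{-w_i}v_i$ with $w_i\le w$, for varying $w$, span a flag in the fiber of $\cO^r$ at $y_0$. By \eqref{ordinary} it is $\Q_{p^a}$-rational on $\Sigma$. After shrinking, its reduction is $\mathbb F_{p^a}$-rational at every point, as this condition is open and Galois invariant. Then $S''$ is a finite product according to the reduction, and we may treat each factor separately.

Choose the $\Z_{p^a}$-basis so that the reduction is the standard flag. The flag then lies in the big cell. So there is a lower unipotent matrix $Q$ over $B_0(S'')$ such that the lattice of $\cV\subset\cO^r$ at $y_0$ is
\begin{equation}\label{triang}
\{x:(Qx)_i\in\xi^{w_i}B_0\text{ for all }i\}.
\end{equation}
By \eqref{ordinary}, at each $z\in\Sigma$ the same lattice is defined by a lower unipotent matrix $Q_z$ over $\Z_{p^a}$.

\emph{Step 2: testing integrality on $\Sigma$.} Put $u=\pi/f$. The Shilov boundary of $\{|f|\ge|\pi|\}$ consists of $\eta$ and points with $|u|=1$, as one sees from the special fiber $R_k[u]/(fu)$ of a model. This passes to perfections and to finite \'etale covers. So an element of $S''^\circ$ that is divisible by $u^s$ at all points of $\Sigma$ is divisible by $u^s$.

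Let $\Pi$ be a finite product of elements $\xi^{(j)}$. We claim:
\begin{equation}\label{three}
\begin{gathered}
\text{if $g\in\bA[1/[u]]$ is integral modulo $\Pi$ at every $z\in\Sigma$,}\\
\text{then $g\in\bA+\Pi\,\bA[1/[u]]$.}
\end{gathered}
\end{equation}
The rings $\bA(C_z)/\xi^{(j)}$ have no $[u]$-torsion, so induction on the number of factors reduces us to $\Pi=\xi^{(j)}$. For small $s$ we have $\bA/(\xi^{(j)},[u^s])=S''^\circ/u^s$. By the previous paragraph we can then lower the pole order of $g$ modulo $\Pi$, in steps of a fixed size, until it is zero.

\emph{Step 3: a triangular system.} Fix $H\ge\max(1,h,w_r)$. By Lemma \ref{interp}(2) there are $c$ and a lower unipotent matrix $\widetilde Q$ with entries in $[\pi]^{-c}\bA$, such that $\vp^j(\widetilde Q)\equiv Q\bmod\xi^H$ for all $j\ge0$. Given $n$, put $\Pi=\prod_{0\le j<n}\xi^{(-aj)}$. We construct a lower unipotent matrix $V$ with
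\begin{equation}\label{system}
V_{il}\in[f]^{-c(i-l)}\bA,\qquad(\widetilde QV)_{il}\equiv0\bmod\Pi^{w_i-w_l}\qquad(i>l).
\end{equation}

Fix $l$ and use induction on $i$. We need $V_{il}$ congruent to $g=-\sum_{l\le m<i}\widetilde Q_{im}V_{ml}$. Since $\pi=fu$, we have $[f]^{c(i-l)}g\in\bA[1/[u]]$.

At a zero of $\Pi$, the congruences in \eqref{system} for the rows up to $i$ have an intrinsic meaning. They say that the first $i$ entries of the $l$-th column of $\Pi^{w_l}V$ lie in the projection of the lattice of $\cV$ to the first $i$ coordinates. At $z\in\Sigma$ this lattice is also defined by $Q_z$, which is fixed by $\vp^a$. So at $z$ the element $g$ is congruent modulo $\Pi^{w_i-w_l}$ to $-\sum_{l\le m<i}(Q_z)_{im}V_{ml}$. This is integral, because $|f(z)|=1$. Now \eqref{three} provides $V_{il}$.

Put $Z=V\cdot\mathrm{diag}(\Pi^{w_i})$ and $\rho=\vp^{-an}(\mu)^H$. The columns of $Z$ form a basis of $\cV$ at the zeros of $\Pi$. They do so trivially at the $y_j$ with $a\nmid j$. At the remaining $y_j$ with $j\le0$, the matrix $Z$ is invertible and $\rho$ vanishes to order $H$. Hence:
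\begin{itemize}
\item the columns of $[f]^{cr}\rho Z$ lie in $\bA^r$, and in $\cV$ at every $y_j$ with $j\le0$;
\item the rows of $[f]^{cr}Z^{-1}$ lie in $\mu^{-H}\bA^r$, and in $\cV^\vee$ at every $y_j$ with $j\le0$.
\end{itemize}

\emph{Step 4: return to $\LL$.} The two embeddings of $\cV$ give a meromorphic $\vp^a$-equivariant isomorphism $\Psi$ from $\cO^r$ to $\Lambda\otimes\cO$. The entries of $t^H\Psi^{\pm1}$ are holomorphic eigenvectors of $\vp^a$, and $\mu/t\in\Q[[\mu]]$. By Lemma \ref{interp}(3) there are $c'$ and matrices $\Psi_\pm$ with entries in $p^{-c'}\mu^{-H}\bA$ that agree with $\Psi^{\pm1}$ to order $2H$ at every $y_j$ with $j\le0$. They do not depend on $n$.

By Step 3 and Lemma \ref{interp}(1), the columns of $p^{c'}[f]^{cr}\rho\,\Psi_+Z$ lie in $\MM(S'')$. Likewise the rows of $p^{c'}[f]^{cr}Z^{-1}\Psi_-$ lie in $\MM^\vee(S'')$. The product of these two matrices is $p^{2c'}[f]^{2cr}\rho\,\Psi_+\Psi_-$. By the same lemma, $p^{2c'}(\Psi_+\Psi_--1)$ is divisible by $\mu^H$ over $\bA$. So $p^{2c'}[f]^{2cr}\rho\in\tau(S'')$. Finally, $\rho$ divides $\vp^{-n}(\mu)^H$.
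\end{proof}

\subsection{Descent modulo $p^n$}

Let $S$ be a perfectoid $S_\infty$-algebra. Call a section of $\LL\otimes W_n(\widehat\cO^\flat)$ over $S$ \emph{integral} if it is integral at every point. Let $\MM_n(S)$ consist of the integral sections that lie in $M_z/p^n$ at all points $z$ above $\eta$. Define $\MM_n^\vee(S)$ in the same way, using $M_z^\vee$ and $\mu^{-h}$ times the integral sections of the dual. Define $\tau_n(S)\subset W_n(S^\circ)$ as before. If $S$ lies over $\widetilde S$, then $\tau(S)$ maps into $\tau_n(S)$.

\begin{lemma}\label{descent}
\begin{enumerate}
\item Let $S_1/S$ be $\widetilde S/S_\infty$ or $S''/S'$. If $\theta\in W_n(S^\circ)$ lies in $\tau_n(S_1)$, then $[\varpi^\eps]\theta\in\tau_n(S)$ for all $\eps$.
\item There is $c$, independent of $n$, with the following property. If $\theta\in W_n(\widetilde S^\circ)$ lies in $\tau_n(S')$, then $[\varpi^\eps f^{cn}]\theta\in\tau_n(\widetilde S)$ for all $\eps$.
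\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta\cdot\id=\sum x_i\otimes x_i^\vee$. Choose $c$ so that $\mu^{2h}$ divides $[\pi^{cn}]$ modulo $p^n$ for all $n$. This is possible because $(p,\mu)$ contains a power of $[\pi]$. Suppose we change $x_i$ and $\mu^hx_i^\vee$ by $[\pi^{cn}]$ times integral sections. Then they stay in $\MM_n$ and $\MM_n^\vee$, and the sum changes by $\mu^h$ times an integral endomorphism.

(1) By such a change we may assume that $S_1/S$ is finite Galois. Then $W_n(S_1)/W_n(S)$ is finite Galois as well. So there are $b_0,b_l,b_l'\in W_n(S_1)$ with $\mathrm{Tr}(b_0)=1$ and $x=\sum b_l\mathrm{Tr}(b_l'x)$ for all $x$. After applying a power of $\vp^{-1}$, they lie in $[\varpi^{-\eps}]W_n(S_1^\circ)$. The trace preserves $\MM_n$ and $\MM_n^\vee$, and
\[
\theta\cdot\id=\sum_{i,l,m}\mathrm{Tr}(b_0b_lb_m)\,\mathrm{Tr}(b_l'x_i)\otimes\mathrm{Tr}(b_m'x_i^\vee).
\]
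Hence $[\varpi^{5\eps}]\theta\in\tau_n(S)$.

(2) The ring $S'^\circ$ is almost equal to the completion of $\widetilde S^\circ[u^{1/p^\infty}]$ \cite[Lemma 6.4]{Sch12}. The element $f^{cn}u^s$ lies in $\widetilde S^\circ$ if $s\le cn$, and is divisible by $\pi^{cn}$ otherwise. So
\[
[\varpi^\eps f^{cn}]W_n(S'^\circ)\subset W_n(\widetilde S^\circ)+[\pi^{cn}]W_n(S'^\circ).
\]
Multiply the $x_i$ and $x_i^\vee$ by $[\varpi^\eps f^{cn}]$ and replace them by sections over $\widetilde S$. The resulting error is defined over $\widetilde S$ and is divisible by $\mu^h$ at the points above $\eta$. By \eqref{shilov} it is divisible by $\mu^h$. This proves (2), with $2c$ in place of $c$.
\end{proof}

From now on we assume the hypothesis of Theorem \ref{purity}. Put $\fM_n=D/p^n\cap M/p^n$ and $\fM_n^\vee=D^\vee/p^n\cap M^\vee/p^n$. Let $\tau_n\subset A/p^n$ be the ideal of all $\theta$ such that $\theta\cdot\id$ lies in the image of $\fM_n\otimes\fM_n^\vee$.

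\begin{proposition}\label{modpn}
There are an integer $c$ and a function $a(n)=O(\log n)$ such that $[\varpi]^c\in\tau_n$ and $p^{a(n)}\in\tau_n$ for all $n$.
\end{proposition}

\begin{proof}
\emph{Finiteness.} The ring $A/p^n$ is coherent, by \cite[Proposition 1.3]{BL} and \cite[Lemma 3.26]{BMS}. By density, $\fM_n$ contains a basis of $\fM_\eta/p^n$, and similarly for the dual. Let $G\subset\fM_n^\vee$ be a finitely generated submodule that contains such a basis and generates $D^\vee/p^n$. By \eqref{inter}, $\fM_n=\mathrm{Hom}(G,A/p^n)$. So $\fM_n$ is coherent, as is $\fM_n^\vee$. In particular $\tau_n$ is finitely generated.

Since $M=\fM_\eta\otimes\bA(\Omega)$, the components of an element of $\MM_n(S_\infty)$ lie in $\fM_n$, and they tend to zero. So $\fM_n$ generates $\MM_n(S_\infty)$ over $W_n(S_\infty^\circ)$, and similarly for the dual. It follows that every component of an element of $\tau_n(S_\infty)$ lies in $\tau_n$.

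\emph{Removing $f$.} Modulo $p^n$, the element $\vp^{-j}(\mu)$ divides $[\varpi^\eps]$ for large $j$. So Lemma \ref{varpi}, Proposition \ref{key} and Lemma \ref{descent} give $c$ such that
\[
[\varpi]^c\in\tau_n(S_\infty),\qquad p^c[\varpi^\eps f^{cn}]\in\tau_n(S_\infty)\qquad\text{for all $n$ and $\eps$}.
\]
In particular $[\varpi]^c\in\tau_n$. If $\theta\in\tau_n(S_\infty)$, then $\xi^h\vp^{-1}(\theta)\in\tau_n(S_\infty)$ by \eqref{eff}. As $p^{c+h}\in(\xi^h,[\varpi]^c)$, we get $p^{c+h}\vp^{-1}(\theta)\in\tau_n(S_\infty)$. Iterating $s$ times gives
\[
p^{c+(c+h)s}[\varpi^\eps][f^{cn/p^s}]\in\tau_n(S_\infty)\qquad\text{for all }\eps .
\]

We now use the argument by which regular rings are shown to be strongly $F$-regular. Let $b$ bound the order of vanishing of $f$ at the closed points of $\Spec R_k$. Let $s$ be minimal with $p^s>bcn$. Then the components of $[f^{cn/p^s}]$ generate the unit ideal of $A/p^n$. Otherwise their reductions would lie in a maximal ideal $\mathfrak n$ of $R_k$, and we would have $f^{cn}\in\mathfrak n^{p^s}$. So, with $a(n)=c+(c+h)s$, we have $p^{a(n)}[\varpi^\eps]\in\tau_n$ for all $\eps$.

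\emph{Removing $\varpi^\eps$.} The ideal $(\tau_n:p^{a(n)})$ is finitely generated and contains all $[\varpi^\eps]$. Suppose it vanishes at a closed point of $\Spec R_k$. Its image under the corresponding map $A/p\to\cO^\flat$ is then a finitely generated proper ideal containing $\fm$, which is impossible. So it is the unit ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{purity}]
Write $p^{a(n)}\id=\sum x_i\otimes x_i^\vee$ modulo $p^n$. Let $a(n)\le m\le n$ and $x\in\fM_m$. Then $p^{a(n)}x=\sum\langle x_i^\vee,x\rangle x_i$, with coefficients in $A/p^m$ by \eqref{inter}. Lift the coefficients to $A/p^n$ and divide by $p^{a(n)}$. This gives an element of $\fM_{n-a(n)}$ that is congruent to $x$ modulo $p^{m-a(n)}$.

For all large $m$ we have $a(m),a(3m)\le m/4$. Take $n=3m$. Then each $x\in\fM_m$ is congruent modulo $p^{\lceil3m/4\rceil}$ to an element of $\fM_{2m}$. Iterating, $x$ is congruent modulo $p^{\lceil3m/4\rceil}$ to an element of $\fM$. The same holds for the duals. This proves the claim about bases.

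Fix such an $m$, and lift the terms of the identity for $p^{a(m)}\in\tau_m$ in this way. We find that the image of $\fM\otimes\fM^\vee$ contains $p^{a(m)}(1+pZ)$, where $Z\in\End(D)$ preserves $M$. As $1+pZ$ is an automorphism of $\fM$, the image contains $p^{a(m)}\id$. So it contains $p^{a(m)}Z'$ for every $Z'\in\End(D)$ preserving $M$. Lifting the identity for $[\varpi]^c\in\tau_m$ leaves an error of this form. Hence the image contains $[\varpi]^c\id$ too.
\end{proof}

\section{The classification and the criterion for semistability}\label{s:proofs}

\subsection{The relative Fargues theorem}

\begin{proposition}\label{assemble}
Let $(\LL,\Xi)$ be a pair on the generic fiber of a small affine $\Spf R$. Suppose that it is convergent over some nonempty open of $\Spf R$. Then it comes from an analytic relative BKF module on $\Spf R$, and from a relative BKF module on a dense open.
\end{proposition}

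\begin{proof}
Normalize $\Xi$ as in \S\ref{s:modules}. Shrinking $\Spf R$ does not change $\eta$, so Theorems \ref{generic} and \ref{purity} apply. Thus $\fM=D\cap M$ satisfies \eqref{trace}. The pairing between $\fM$ and $\fM^\vee$ takes values in $A$. So $\fM[1/p]$ and $\fM[1/[\varpi]]$ are finite projective of rank $r$, and they define a vector bundle $\cM$ with $H^0(\cM)=\fM$. For $\gamma\in\Gamma$ we have $(\gamma-1)\fM\subset D\cap\mu M=\mu\fM$.

By \eqref{eff}, $\vp(\fM)\subset\fM$ and $\vp(\xi)^h\vp(\fM^\vee)\subset\fM^\vee$. Applying $\vp$ to \eqref{trace} shows that $\vp^*\cM\to\cM$ is surjective after inverting $\vp(\xi)$. It is then an isomorphism there. So $\cM$ is an analytic relative BKF module.

By \eqref{trace}, $\cM\otimes\cA=D$. By \eqref{shilov}, the conditions defining $\MM(\widetilde S)$ and $\MM^\vee(\widetilde S)$ can be checked above $\eta$. So $\fM\subset\MM(\widetilde S)$ and $\fM^\vee\subset\MM^\vee(\widetilde S)$. Then \eqref{trace} shows that $\fM$ generates $\Xi(\widetilde S)$. Hence the pair attached to $\cM$ is $(\LL,\Xi)$.

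Finally, choose bases of $\fM_\eta$ and $\fM_\eta^\vee$ inside $\fM$ and $\fM^\vee$. The determinant of their pairing is invertible on a dense open of $\Spf R$, and there $\cM$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{functor} gives full faithfulness and (ii)$\Rightarrow$(i). It also shows that a pair satisfying (iii) is convergent over a dense open. Proposition \ref{assemble} now gives (i)$\Rightarrow$(iii) and (iii)$\Rightarrow$(ii).
\end{proof}

\subsection{De Rham local systems}

\begin{proof}[Proof of Theorem \ref{arith}]
If $\LL$ is semistable, then $D_\dR(\LL)$ is the connection of the associated $F$-isocrystal \cite[Corollary 3.46]{DLMS2}. It is therefore convergent, by Dwork's trick. Convergence is not affected by extending $K$.

Conversely, suppose that $D_\dR(\LL)$ is convergent. Let $C=\widehat{\overline K}$, and put
\[
\Xi=(D_\dR(\LL)\otimes\cO\mathbb B_\dR^+)^{\nabla=0}
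\]
as in \cite[\S7]{Sch13}. In coordinates, a section $e$ of $D_\dR(\LL)$ lifts to the section $\prod(U_i/T_i)^{\nabla_i}e$ of $\Xi$, on which $\gamma_i$ acts through $q^{\nabla_i}$. So $(\LL,\Xi)$ is a convergent pair over $C$.

Work on a small affine open with coordinates defined over $\cO_K$, and let $\cM$ be given by Theorem \ref{main}. By functoriality, $\Gamma\rtimes\mathrm{Gal}(\overline K/K)$ acts on $\cM$. Put $\overline A=A\widehat\otimes_{\Ainf}W(k)$, and let $\mathcal D$ be the pullback of $\cM$ to $\overline A[1/p]$. This is a finite projective module with $\vp^*\mathcal D\cong\mathcal D$, and $\Gamma$ acts trivially on it. The inertia group $I_K$ acts trivially on $\overline A$. So it acts linearly on $\mathcal D$, commuting with $\vp$. Its character $\chi$ therefore takes values in $\overline A[1/p]^{\vp=1}=\Q_p$.

Let $y$ be a classical point, with residue field $K(y)\subset\overline K$. Then $\LL_y$ is potentially semistable \cite{Ber}. Let $M_y$ be the BKF module of the pair at $y$. As a representation of $I_{K(y)}$, the module $M_y\otimes W(k)[1/p]$ is the scalar extension of $D_{\mathrm{pst}}(\LL_y)$ \cite[\S4.6, Appendix F]{EG}. By \eqref{trace} it is also a fiber of $\mathcal D$. Hence $I_{K(y)}$ acts on $D_{\mathrm{pst}}(\LL_y)$ with character $\chi$. Any two nonempty opens of $\fY$ share a point with $K(y)/K$ unramified. So $\chi$ does not depend on the open.

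Let $K'/K$ be a finite extension over which some point becomes rational and semistable. Then $\chi=r$ on $I_{K'}$. So at every classical point over $K'$, inertia acts on $D_{\mathrm{pst}}$ through a finite group with constant character $r$, that is, trivially. Thus $\LL$ is semistable at all classical points over $K'$. By the pointwise criterion of Guo and Yang \cite[Theorem 1.1]{GY}, it is semistable over $K'$. Finally, a semistable local system on $\fY$ that is crystalline at one $K$-rational point is crystalline, by a theorem of Diao and Yao \cite{DY}.
\end{proof}

\begin{thebibliography}{DLMS2}

\bibitem[AB]{AB} F. Andreatta, O. Brinon, \emph{Surconvergence des repr\'esentations $p$-adiques: le cas relatif}, Ast\'erisque 319 (2008).

\bibitem[Abh]{Abh} Abhinandan, \emph{Crystalline representations and Wach modules in the relative case II}, arXiv:2309.16446.

\bibitem[Ber]{Ber} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).

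\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BL]{BL} S. Bosch, W. L\"utkebohmert, \emph{Formal and rigid geometry I}, Math. Ann. 295 (1993).

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11 (2023).

\bibitem[DDY]{DDY} H. Diao, Z. Duan, Z. Yao, \emph{Logarithmic $A_{\mathrm{inf}}$-cohomology, Part II}, arXiv:2609.07737.

\bibitem[DLMS1]{DLMS1} H. Du, T. Liu, Y. S. Moon, K. Shimizu, \emph{Completed prismatic $F$-crystals and crystalline $\Z_p$-local systems}, Compos. Math. 160 (2024).

\bibitem[DLMS2]{DLMS2} H. Du, T. Liu, Y. S. Moon, K. Shimizu, \emph{Log prismatic $F$-crystals and purity}, preprint, 2024.

\bibitem[DMY1]{DMY1} H. Diao, Y. S. Moon, Z. Yao, \emph{A $p$-adic monodromy theorem for curves}, arXiv:2609.11106.

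\bibitem[DMY2]{DMY2} H. Diao, Y. S. Moon, Z. Yao, \emph{Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations}, arXiv:2609.08179.

\bibitem[DR]{DR} B. Dwork, P. Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. 259 (1980).

\bibitem[Du]{Du} H. Du, \emph{$p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy}, arXiv:2612.02411.

\bibitem[DY]{DY} H. Diao, Z. Yao, \emph{Monodromy and rigidity of crystalline local systems}, arXiv:2509.19813.

\bibitem[EG]{EG} M. Emerton, T. Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Studies 215, 2023; Appendix F by T. Gee and T. Liu.

\bibitem[FF]{FF} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

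\bibitem[GI]{GI} I. Gleason, A. B. Ivanov, \emph{Meromorphic vector bundles on the Fargues--Fontaine curve}, preprint.

\bibitem[GR]{GR} H. Guo, E. Reinecke, \emph{A prismatic approach to crystalline local systems}, arXiv:2203.09490.

\bibitem[Guo]{Guo} H. Guo, \emph{Ogus's conjecture on $F$-isocrystals}, arXiv:2606.22637.

\bibitem[G\"ut]{Gut} A. G\"uthge, \emph{Perfect-prismatic $F$-crystals and $p$-adic shtukas in families}, arXiv:2307.01108.

\bibitem[GY]{GY} H. Guo, Z. Yang, \emph{Pointwise criteria of $p$-adic local systems}, arXiv:2409.19742.

\bibitem[Ked]{Ked} K. S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.

\bibitem[KL]{KL} K. S. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[MT]{MT} M. Morrow, T. Tsuji, \emph{Generalised representations as $q$-connections in integral $p$-adic Hodge theory}, arXiv:2010.04059.

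\bibitem[Sch12]{Sch12} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).

\bibitem[Sch13]{Sch13} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).

\bibitem[Shi]{Shi} K. Shimizu, \emph{A $p$-adic monodromy theorem for de Rham local systems}, Compos. Math. 158 (2022).

\bibitem[SW]{SW} P. Scholze, J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207, 2020.

\end{thebibliography}

\end{document}
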